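\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\wf}{\widetilde{f}}
\newcommand{\wg}{\widetilde{g}}

\begin{document}

\title[Gerstenhaber brackets for twisted tensor products]
{A short proof of the Gerstenhaber algebra isomorphism for twisted tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Grimley, Nguyen, and Witherspoon: in the
degrees where the twisting is trivial, the Hochschild cohomology of a twisted
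tensor product is the tensor product of the cohomologies of the factors, as a
Gerstenhaber algebra. A rescaling of cochains removes the twisting. The bracket
of two classes from different factors then vanishes because it is represented
in a subcomplex having no cohomology in that degree.
\end{abstract}

\maketitle

\section{Introduction}

Gerstenhaber~\cite{G} showed that the Hochschild cohomology of an algebra is
graded commutative and carries a compatible Lie bracket of degree $-1$. For a
tensor product of two algebras, one of them finite dimensional, Le and
Zhou~\cite{LZ} expressed this bracket in terms of the factors. For a twisted
tensor product $R\ot^t S$ of algebras graded by abelian groups $A$ and $B$, Bergh
and Oppermann~\cite[Theorem~4.7]{BO} found an algebra isomorphism
$$
 \HH^{*,A'}(R)\ot\HH^{*,B'}(S)\cong\HH^{*,A'\oplus B'}(R\ot^t S),
$$
where $A'$ and $B'$ are the subgroups on which $t$ is trivial. Grimley, Nguyen,
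and Witherspoon~\cite[Theorem~6.3]{GNW} proved that it preserves brackets.

The proof in~\cite{GNW} equips a twisted tensor product of bar resolutions with
comparison maps, a diagonal, and a contracting homotopy, and then evaluates a
general bracket by the method of Negron and Witherspoon~\cite{NW}. Briggs and
Witherspoon~\cite{BW} extended that calculation to the whole of
$\HH^*(R\ot^t S)$, which we do not consider here. The shortest earlier proof
known to us is that of Ocal, Oke, and Witherspoon~\cite{OOW}. They start from the
isomorphism of~\cite{BO}, construct and verify a homotopy lifting for a tensor
product of cocycles, and apply Volkov's bracket formula~\cite{V}.

In this paper we prove the theorem, including the algebra isomorphism, from two
observations about ordinary Hochschild cochains.
\begin{enumerate}
\item After rescaling, the cochains on $R\ot^t S$ with internal degrees in
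$A'\oplus B'$ are tensor products of cochains on $R$ and on $S$, and they are
composed one factor at a time (Lemma~\ref{lem:box}). In this description the
twisting has disappeared.
\item The bracket of a normalized $m$-cocycle on $R$ with a normalized
$n$-cocycle on $S$ lies in a subcomplex with no cohomology below degree $m+n$.
Since the bracket has degree $m+n-1$, it is a coboundary
(Lemma~\ref{lem:mixed}).
\end{enumerate}
The Leibniz rule then determines all brackets (Section~\ref{sec:iso}). We
construct no resolution or homotopy, and signs enter only in this last step. The
outside results we use are Gerstenhaber's theorem and the textbook
normalization, Eilenberg--Zilber, and K\"unneth theorems.

Several ingredients have earlier sources. The possibility of reducing to mixed
brackets by the Leibniz rule is mentioned, but not pursued, in the proof
of~\cite[Theorem~6.3]{GNW}. Our rescaling factor is the coefficient in the
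twisted Alexander--Whitney map of that paper, and such rescalings are a standard
way to remove a cocycle twist (cf.~\cite{Sch}). The Eilenberg--Zilber theorem is
also behind the approach of~\cite{LZ}. We view Hochschild cochains as an operad
with multiplication, and hence as a cosimplicial vector space,
following~\cite{GV,MS}, though no operad theory is needed. Our contribution is
to combine (1) with the degree argument (2), which replaces the bracket
calculations of the earlier proofs.

All algebras are associative and unital over a field $k$, and $\ot$ means
$\ot_k$.

\section{Preliminaries}\label{sec:prelim}

Let $\Lambda$ be an algebra graded by an abelian group $G$, and let $G'$ be a
subgroup of $G$. A linear map $f:\Lambda^{\ot n}\to\Lambda$ has {\em internal
degree} $c$ if $|f(x)|=|x|-c$ for all homogeneous $x$. Write $C^{n,c}(\Lambda)$
for the space of these maps, and set
$C^{n,G'}(\Lambda)=\bigoplus_{c\in G'}C^{n,c}(\Lambda)$. For $f$ and $g$ of
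degrees $m$ and $n$, and $1\le i\le m$, let
$$
 (f\circ_i g)(\lambda_1,\ldots,\lambda_{m+n-1})
 =f(\lambda_1,\ldots,\lambda_{i-1},g(\lambda_i,\ldots,\lambda_{i+n-1}),
   \lambda_{i+n},\ldots,\lambda_{m+n-1}).
$$
For any algebra, $\mu_n$ denotes the $n$-fold product
$\mu_n(\lambda_1,\ldots,\lambda_n)=\lambda_1\cdots\lambda_n$, with $\mu_0=1$.
Then $\mu_m\circ_i\mu_n=\mu_{m+n-1}$. The space $C^{*,G'}(\Lambda)$ contains all
$\mu_n$ and is closed under all $\circ_i$.

All the structure we need is built from the $\circ_i$ and $\mu_n$. The cofaces
and codegeneracies
\begin{equation}\label{cofaces}
\begin{gathered}
 d^0f=\mu_2\circ_2 f,\qquad d^{m+1}f=\mu_2\circ_1 f,\\
 d^if=f\circ_i\mu_2,\qquad \sigma^{i-1}f=f\circ_i\mu_0\qquad(1\le i\le m)
\end{gathered}
\end{equation}
make $C^{*,G'}(\Lambda)$ a cosimplicial vector space. Its cohomology with respect
to $\delta=\sum_i(-1)^id^i$ is the graded Hochschild cohomology
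$\HH^{*,G'}(\Lambda)$. The {\em cup product} and {\em Gerstenhaber bracket} are
\begin{equation}\label{operations}
 f\smile g=(\mu_2\circ_2 g)\circ_1 f,\qquad
 [f,g]=f\circ g-(-1)^{(m-1)(n-1)}g\circ f,
\end{equation}
where $f\circ g=\sum_{i=1}^m(-1)^{(n-1)(i-1)}f\circ_i g$.

By Gerstenhaber's theorem~\cite{G}, these operations pass to cohomology. There
the product is graded commutative, the bracket is a graded Lie bracket of
degree~$-1$, and classes $f,g,h$ of degrees $m,n,p$ satisfy
\begin{align}
 [f\smile g,h]&=[f,h]\smile g+(-1)^{m(p-1)}f\smile[g,h],\label{leibniz1}\\
 [h,f\smile g]&=(-1)^{(p-1)n}[h,f]\smile g+f\smile[h,g].\label{leibniz2}
\end{align}
The second identity follows from the first by antisymmetry. All of this applies
to $\HH^{*,G'}(\Lambda)$, which embeds in ungraded Hochschild cohomology because
$\delta$ preserves internal degrees.

For cosimplicial vector spaces $U$ and $V$, let $U\times V$ be the cosimplicial
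vector space with $(U\times V)^p=U^p\ot V^p$, cofaces $d^i\ot d^i$, and
codegeneracies $\sigma^i\ot\sigma^i$. We recall two classical facts. Part (a) is
\cite[8.3.7, 8.3.8]{W}, and part (b) is \cite[8.5.1, 8.5.4]{W} together with the
K\"unneth formula over a field. Both references are to be read in the opposite of
the category of vector spaces.

\begin{thm}\label{thm:classical}
Let $U$ and $V$ be cosimplicial vector spaces.
\begin{itemize}
\item[(a)] {\em (Normalization)} Every class in $\coh^*(U)$ is represented by a
normalized cocycle, that is, one annihilated by all $\sigma^i$.
\item[(b)] {\em (Eilenberg--Zilber)} For each $p$ there is an isomorphism
$$
 \bigoplus_{m+n=p}\coh^m(U)\ot\coh^n(V)\stackrel{\sim}{\longrightarrow}
 \coh^p(U\times V),
$$
given on cocycles by $u\ot v\mapsto(d^{m+n}\cdots d^{m+1}u)\ot((d^0)^mv)$.
\end{itemize}
\end{thm}

A Hochschild cochain is normalized exactly when it vanishes as soon as one of
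its arguments is $1$. For Hochschild cochains $u$ and $v$, the two tensor factors
in (b) are simply $u\smile\mu_n$ and $\mu_m\smile v$.

\section{Cochains and brackets for twisted tensor products}\label{sec:cochains}

Let $R$ and $S$ be algebras graded by abelian groups $A$ and $B$, and let
$t:A\ot_{\Z}B\to k^{\times}$ be a group homomorphism, called a {\em twisting}.
Write $t^{\langle a|b\rangle}=t(a\ot b)$, and write $t^{\langle r|s\rangle}$ for
the value of $t$ on the degrees of homogeneous elements $r\in R$ and $s\in S$.
The {\em twisted tensor product} $\Lambda=R\ot^tS$ is the $(A\oplus B)$-graded
vector space $R\ot S$ with multiplication
$$
 (r\ot s)(r'\ot s')=t^{\langle r'|s\rangle}\,rr'\ot ss'.
$$
Set
$$
 A'=\{a\mid t^{\langle a|b\rangle}=1\text{ for all }b\in B\},\qquad
 B'=\{b\mid t^{\langle a|b\rangle}=1\text{ for all }a\in A\},
$$
and abbreviate
$$
 X=C^{*,A'}(R),\qquad Y=C^{*,B'}(S),\qquad Z=C^{*,A'\oplus B'}(\Lambda).
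$$
For $f\in X^n$ and $g\in Y^n$ of the {\em same} degree $n$, define
$f\bt g\in Z^n$ on homogeneous arguments by
\begin{equation}\label{box}
\begin{aligned}
 &(f\bt g)(r_1\ot s_1,\ldots,r_n\ot s_n)\\
 &\hspace{2cm}=\Big(\prod_{j<l}t^{\langle r_l|s_j\rangle}\Big)\,
  f(r_1,\ldots,r_n)\ot g(s_1,\ldots,s_n).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:box}
We have $\mu_n\bt\mu_n=\mu_n$ and
\begin{equation}\label{interchange}
 (f\bt g)\circ_i(f'\bt g')=(f\circ_i f')\bt(g\circ_i g').
\end{equation}
The map $\bt:X\times Y\to Z$ is an injective map of cosimplicial vector spaces.
It is bijective if $R$ or $S$ is finite dimensional.
\end{lemma}

\begin{proof}
The first identity is the multiplication rule of $\Lambda$, iterated. For the
second, we may take $f'$ and $g'$ to be homogeneous, say of degree $n$. Evaluate
both sides on homogeneous arguments $r_j\ot s_j$. Only the scalars need to be
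compared. Let $I=\{i,\ldots,i+n-1\}$, which is empty if $n=0$, and put
$r=f'(r_i,\ldots,r_{i+n-1})$ and $s=g'(s_i,\ldots,s_{i+n-1})$. The internal
degrees of $f'$ and $g'$ lie in $A'$ and $B'$, so
$$
 t^{\langle r|s_j\rangle}=\prod_{l\in I}t^{\langle r_l|s_j\rangle}
 \qquad\text{and}\qquad
 t^{\langle r_l|s\rangle}=\prod_{j\in I}t^{\langle r_l|s_j\rangle}.
$$
Thus on the left of (\ref{interchange}), the outer cochain contributes the
factors $t^{\langle r_l|s_j\rangle}$ with $j<l$ not both in $I$, and the inner
cochain contributes those with $j<l$ both in $I$. Together they give the scalar
on the right. By (\ref{cofaces}), it follows that $\bt$ is cosimplicial.

Apart from the nonzero scalars in (\ref{box}) and a reordering of tensor
factors, $\bt$ is a restriction of the canonical injection
$$
 \Hom_k(R^{\ot n},R)\ot\Hom_k(S^{\ot n},S)\longrightarrow
 \Hom_k(R^{\ot n}\ot S^{\ot n},R\ot S).
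$$
Suppose $R$ is finite dimensional; the case of $S$ is symmetric. Then
$\Hom_k(R^{\ot n},R)$ has a finite basis of homogeneous maps $e_\alpha$, and each
element of the target is uniquely of the form $\sum_\alpha e_\alpha\ot g_\alpha$.
This element has internal degree $(a,b)$ exactly when, for each nonzero
$g_\alpha$, the maps $e_\alpha$ and $g_\alpha$ have internal degrees $a$ and $b$.
Hence $\bt$ maps $C^{n,a}(R)\ot C^{n,b}(S)$ onto $C^{n,(a,b)}(\Lambda)$ for all
$a\in A'$ and $b\in B'$.
\end{proof}

Extend cochains $f\in X^m$ and $g\in Y^n$ to $\Lambda$ by setting
$$
 \wf=f\bt\mu_m,\qquad \wg=\mu_n\bt g .
$$
By Lemma~\ref{lem:box}, the maps $f\mapsto\wf$ and $g\mapsto\wg$ preserve all
$\circ_i$ and all $\mu_p$. They therefore preserve differentials, cup products,
and brackets, and they induce homomorphisms of Gerstenhaber algebras
\begin{equation}\label{extensions}
 \HH^{*,A'}(R)\longrightarrow\HH^{*,A'\oplus B'}(\Lambda)
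 \longleftarrow\HH^{*,B'}(S).
\end{equation}
The same lemma and (\ref{operations}) give
\begin{equation}\label{cross}
 \wf\smile\wg=(f\smile\mu_n)\bt(\mu_m\smile g).
\end{equation}
We next show that the images of the two maps (\ref{extensions}) commute under
the bracket.

\begin{lemma}\label{lem:mixed}
If $f\in X^m$ and $g\in Y^n$ are cocycles, then $[\wf,\wg]$ is a coboundary.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:classical}(a), we may assume that $f$ and $g$ are normalized.
Define a graded subspace $U$ of $X$ by
$$
 U^p=\{u\in X^p\mid u(r_1,\ldots,r_p)=0\text{ whenever fewer than $m$ of the
 $r_j$ differ from }1\}.
$$
Then $f\in U^m$, and $U^p=0$ for $p<m$. Deleting arguments, or replacing a
(possibly empty) block of arguments by its product, cannot increase the number
of arguments different from $1$. So $U$ is closed under the operations
$u\mapsto\mu_q\circ_i u$ and $u\mapsto u\circ_i\mu_q$. In particular it is a
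cosimplicial subspace of $X$. Define $V\subseteq Y$ in the same way, with $n$ in
place of $m$.

By Lemma~\ref{lem:box}, $\bt$ identifies $U\times V$ with a subcomplex of $Z$.
This subcomplex contains all of the cochains
$$
 \wf\circ_i\wg=(f\circ_i\mu_n)\bt(\mu_m\circ_i g),\qquad
 \wg\circ_j\wf=(\mu_n\circ_j f)\bt(g\circ_j\mu_m),
$$
and so it contains the cocycle $[\wf,\wg]$, of degree $m+n-1$. But
Theorem~\ref{thm:classical}(b) gives
$$
 \coh^{m+n-1}(U\times V)\cong\bigoplus_{p+q=m+n-1}\coh^p(U)\ot\coh^q(V)=0,
$$
since in each summand either $p<m$ or $q<n$.
\end{proof}

\section{An isomorphism of Gerstenhaber algebras}\label{sec:iso}

We use the sign conventions of~\cite[Proposition-Definition~2.2]{LZ}
and~\cite{GNW} for the tensor product of two Gerstenhaber algebras. For elements
$f,f'$ of the first, of degrees $m,m'$, and $g,g'$ of the second, of degrees
$n,n'$, the operations are
\begin{equation}\label{tensor-cup}
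 (f\ot g)\smile(f'\ot g')=(-1)^{m'n}(f\smile f')\ot(g\smile g'),
\end{equation}
\begin{equation}\label{tensor-bracket}
\begin{aligned}
 {}[f\ot g,f'\ot g']&=(-1)^{(m+n-1)n'}[f,f']\ot(g\smile g')\\
 &\qquad+(-1)^{m(m'+n'-1)}(f\smile f')\ot[g,g'].
\end{aligned}
\end{equation}

\begin{thm}[{\cite[Theorem~6.3]{GNW}}]\label{thm:main}
Let $R$ and $S$ be $k$-algebras graded by abelian groups $A$ and $B$, and let $t$
be a twisting. If $R$ or $S$ is finite dimensional, then
$$
 \Phi:\HH^{*,A'}(R)\ot\HH^{*,B'}(S)\longrightarrow\HH^{*,A'\oplus B'}(R\ot^tS),
 \qquad f\ot g\mapsto\wf\smile\wg,
$$
is an isomorphism of Gerstenhaber algebras.
\end{thm}

\begin{proof}
By (\ref{cross}), $\Phi$ is the isomorphism
$\coh^*(X)\ot\coh^*(Y)\to\coh^*(X\times Y)$ of Theorem~\ref{thm:classical}(b),
followed by the map induced by $\bt$. It is therefore bijective, by
Lemma~\ref{lem:box}.

Let $u,u',v,v'$ be the images of classes $f,f',g,g'$ under the homomorphisms
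(\ref{extensions}), and write cup products by juxtaposition. Graded
commutativity gives
$$
 (uv)(u'v')=(-1)^{m'n}(uu')(vv'),
$$
which is the image of (\ref{tensor-cup}) under $\Phi$. By Lemma~\ref{lem:mixed},
$[u,v']=0$ and $[v,u']=0$. Applying (\ref{leibniz1}), then (\ref{leibniz2}), and
then graded commutativity, we find
\begin{align*}
 [uv,u'v']&=[u,u'v']\,v+(-1)^{m(m'+n'-1)}u\,[v,u'v']\\
 &=(-1)^{(m-1)n'}[u,u']\,v'v+(-1)^{m(m'+n'-1)}uu'\,[v,v']\\
 &=(-1)^{(m+n-1)n'}[u,u']\,vv'+(-1)^{m(m'+n'-1)}uu'\,[v,v'].
\end{align*}
This is the image of (\ref{tensor-bracket}) under $\Phi$.
\end{proof}

\begin{remarks}
(i) The map $\Phi$ is the Bergh--Oppermann isomorphism in the form used
in~\cite{GNW}. There, normalized cocycles $f$ and $g$ of degrees $m$ and $n$ are
sent to the composite of $f\ot g$ with the twisted Alexander--Whitney map. By the
formula for that map in~\cite[Section~6]{GNW}, this composite is
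$$
 (-1)^{mn}(\mu_n\smile f)\bt(g\smile\mu_m)=(-1)^{mn}\,\wg\smile\wf,
$$
which is cohomologous to $\wf\smile\wg$.

(ii) Finite dimensionality was used only for the surjectivity of $\bt$. Thus
$\Phi$ is a homomorphism of Gerstenhaber algebras for arbitrary graded algebras
$R$ and $S$. In any other setting where the Bergh--Oppermann map is bijective,
such as that of~\cite{OOW}, the bracket requires no further argument.
\end{remarks}

\begin{example}
Mixed brackets need not vanish as cochains. For $2$-cocycles $f\in X^2$ and
$g\in Y^2$, equation (\ref{interchange}) gives
$$
 [\wf,\wg]=d^1f\bt d^3g-d^2f\bt d^0g+d^3f\bt d^1g-d^0f\bt d^2g .
$$
Take $R=k[x]/(x^2)$ and $S=k[y]/(y^2)$, graded by $\Z$ with $|x|=|y|=1$, and let
$t^{\langle a|b\rangle}=(-1)^{ab}$, so that $\Lambda$ is an exterior algebra. The
normalized cocycles with $f(x,x)=1$ and $g(y,y)=1$ have internal degree $2$,
which lies in $A'$ and in $B'$. The bracket above takes the value $-1$ on
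$(x\ot y,\,x\ot1,\,1\ot y)$. On the other hand, substituting $d^3=d^0-d^1+d^2$,
which holds on $2$-cocycles, shows that $[\wf,\wg]=\delta(f\bt g)$. This is a
coboundary in the subcomplex $U\times V$ of Lemma~\ref{lem:mixed}.
\end{example}

\end{document}
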